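\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\av}[1]{\langle #1\rangle}

\title[The optimal stability constant for free plates]{The optimal constant in the quantitative isoperimetric inequality for the fundamental tone of free plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in every dimension, the best constant $\eta_N$ in the inequality $\lambda_2(\Omega^*)\ge(1+\eta_N\A(\Omega)^2)\lambda_2(\Omega)$. Here $\lambda_2$ is the fundamental tone of a free plate under tension, $\Omega^*$ is a ball with the volume of $\Omega$, and $\A$ is the Fraenkel asymmetry. The constant is explicit and does not depend on the tension. In the plane we prove the stronger bound $\lambda_2(\Omega)\le\lambda_2(\Omega^*)(1-\eta_2\A(\Omega)^2)$, with the same optimal constant $\eta_2=0.2092\ldots$. Optimality is shown by means of large balls with a finely perforated rim.
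\end{abstract}

\maketitle

\section{Introduction}

A quantitative isoperimetric inequality bounds the deficit of a shape functional from below by a power of the distance from the optimal sets. The right power is known for several eigenvalue problems, including those of Faber--Krahn \cite{bdv} and Szeg\H o--Weinberger \cite{bp}. The best constant is a more delicate matter, even for the perimeter in the plane (see \cite{cl,hhw}).

In this paper we find the best constant for the free plate problem
\begin{equation}\label{pde}
\begin{cases}
\Delta^2u-\tau\Delta u=\lambda u&\text{in }\Omega,\\
\frac{\partial^2u}{\partial\nu^2}=0&\text{on }\partial\Omega,\\
\tau\frac{\partial u}{\partial\nu}-{\rm div}_{\partial\Omega}(D^2u\cdot\nu)-\frac{\partial\Delta u}{\partial\nu}=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\mathbb R^N$, $N\ge2$, is a bounded Lipschitz domain and $\tau>0$ is the tension. Let $\lambda_2(\Omega)$ be its first positive eigenvalue, and let $\Omega^*$ be a ball with $|\Omega^*|=|\Omega|$. Chasman \cite{chasman} proved that $\lambda_2(\Omega)\le\lambda_2(\Omega^*)$ by extending the method of Weinberger \cite{weinberger}. Buoso, Chasman and Provenzano \cite[Theorem 3.1]{bcp}, following Brasco and Pratelli \cite{bp}, improved this to
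\begin{equation}\label{bcp}
\lambda_2(\Omega)\le\lambda_2(\Omega^*)\big(1-\eta_{N,\tau,|\Omega|}\A(\Omega)^2\big),
\end{equation}
and showed that the exponent $2$ is sharp. Their constant tends to zero with $\tau|\Omega|^{2/N}$, and in the plane it never exceeds $0.013$ (see Remark \ref{compare}).

More recent work concerns the harmonic mean of the first $N$ positive eigenvalues. The ball maximizes it for the free membrane \cite{hlt}, with a stability estimate proved in \cite{lw}. It does so also for the free plate, again with an estimate of the deficit \cite{harm}. To our knowledge, the optimal constant has not been found in any of these estimates.

To state the result, let $\mu$ be the first positive Neumann eigenvalue of the Laplacian on the unit ball, and let $\theta$ be a uniformly distributed point of the unit sphere of $\mathbb R^N$. Set
\[
z_N=\big(1-2^{-2/(N-1)}\big)^{1/2},\qquad P_N=\mathbb P(|\theta_1|<z_N)\quad(N\ge3),\qquad P_2=\frac1{\sqrt2},
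\]
and
\begin{equation}\label{eta}
\eta_N=\frac{N-1}{N^2(\mu-N+1)P_N^2}.
\end{equation}
Thus $\eta_2=0.2092\ldots$, $\eta_3=0.1905\ldots$, and $\eta_N$ is of order $1/N$. Theorems \ref{main} and \ref{sharp} show that, for every $N\ge2$ and every $\tau>0$,
\begin{equation}\label{inf}
\inf_{\Omega}\ \frac{1}{\A(\Omega)^2}\left(\frac{\lambda_2(\Omega^*)}{\lambda_2(\Omega)}-1\right)=\eta_N,
\end{equation}
where the infimum is over all bounded Lipschitz domains other than balls. For $N=2$, the case of actual plates, we also prove that $\eta_2$ is the largest constant for which \eqref{bcp} holds for all domains.

The proofs in \cite{bp,bcp} compare $\Omega$ with one ball, centered where the trial functions are. This cannot give \eqref{inf}, because a translated ball may fit $\Omega$ better. We average the asymmetry over a sphere of translations instead. In dimensions two and three we also modify Chasman's trial functions inside the ball, which gives a necessary gain of third order. For $N\ge3$ the near-optimal domains imitate the union of a ball and a thin shell that appears in the rearrangement step of \cite{bp,bcp}. For $N=2$ they imitate a disk with a rim of density $1/2$.

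Section \ref{prelim} fixes the notation and collects some facts about the ball. The inequality is proved in Section \ref{proof}, and the optimality of the constant in Section \ref{sharpness}.

\section{Preliminaries and notation}\label{prelim}

Let $B$ be the unit ball centered at the origin, and write $r=|x|$. The Fraenkel asymmetry $\A(\Omega)$ is the infimum of $|\Omega\triangle B'|/|\Omega|$ over all balls $B'$ with $|B'|=|\Omega|$. Problem \eqref{pde} is understood in the weak sense, so that
\begin{equation}\label{ray}
\lambda_2(\Omega)=\min\left\{\frac{\int_\Omega|D^2u|^2+\tau|Du|^2\,dx}{\int_\Omega u^2\,dx}:\ 0\neq u\in H^2(\Omega),\ \int_\Omega u\,dx=0\right\}.
\end{equation}
Making the tension explicit, we have
\begin{equation}\label{scaling}
\lambda_2(\tau,s\Omega)=s^{-4}\lambda_2(s^2\tau,\Omega),\qquad s>0.
\end{equation}
We set
\[
\ell=\frac{\lambda_2(B)}{\tau},\qquad m=\mu-N+1,\qquad K=\frac{\mu}{N-1},\qquad \av{F}_E=\frac1{|B|}\int_EF\,dx.
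\]
When $|\Omega|=|B|$ we write $[F]=\av F_\Omega-\av F_B$. If $F=F(r)$ and $F-F(1)$ has the sign of $r-1$, then
\begin{equation}\label{sign}
[F]=\av{|F-F(1)|}_{\Omega\triangle B}\ge0.
\end{equation}
We will use Chebyshev's inequality: if one function increases and another decreases, the mean of their product is at most the product of their means.

Let $j_1(z)=z^{1-N/2}J_{N/2}(z)$ and $i_1(z)=z^{1-N/2}I_{N/2}(z)$. By the product formula for $J_{N/2}$, the function $j_1$ is positive and $zj_1'(z)/j_1(z)$ is decreasing on $(0,\sqrt{N+2}]$. The number $\sqrt\mu$ is the first zero of $j_1'$, and $\mu=3.3899\ldots$, $4.3329\ldots$, $5.2895\ldots$ for $N=2,3,4$. The corresponding membrane eigenfunctions are $G(r)x_k/r$, where $G(r)=j_1(\sqrt\mu r)/j_1(\sqrt\mu)$.

We recall from \cite{chasman11,chasman} that the eigenfunctions for $\lambda_2(B)$ are $\rho(r)x_k/r$, where $\rho$ is a positive multiple of $j_1(a_1r)+\gamma i_1(a_2r)$, with $0<a_1<\sqrt\mu$ and $a_2,\gamma>0$. Moreover $\rho''\le0$ on $[0,1]$ and $\rho''(1)=0$. We normalize $\rho(1)=1$ and extend $\rho$ linearly, as a $C^1$ function, to $r>1$. For a profile $f$ and $u_k=f(r)x_k/r$, one has
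\[
n_f:=\sum_{k=1}^N\Big(|Du_k|^2+\frac{|D^2u_k|^2}{\tau}\Big)=f'^2+(N-1)\frac{f^2}{r^2}+\frac{f''^2+3(N-1)\big((f/r)'\big)^2}{\tau}.
\]

\begin{lem}\label{ball}
The following properties hold.
\begin{enumerate}[i)]
\item $N+1<\mu<N+2$, $\ell\ge\mu$, and $\ell\to\mu$ as $\tau\to\infty$.
\item $0\le3(N-1)(1-\rho'(1))\le\tau\rho'(1)$. In particular, $\rho$ is increasing.
\item $N\le\ell\av{\rho^2}_B\le\mu\av{G^2}_B=Nm/2$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $h=x_1e^{-r^2/2}$ satisfies the Neumann condition and $-\Delta h=(N+2-r^2)h$. Integrating against $G(r)x_1/r$ shows that $\mu$ is a weighted mean of $N+2-r^2$. Dropping the Hessian in \eqref{ray} gives $\ell\ge\mu$, and the trial function $G(r)x_1/r$ gives the limit.

The last boundary condition in \eqref{pde} reads $\tau\rho'(1)=\rho'''(1^-)+3(N-1)(1-\rho'(1))$. Here $\rho'''(1^-)\ge0$ because $\rho''\le0=\rho''(1)$, and $\rho'(1)\le1$ by concavity. This proves ii).

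Testing the two eigenvalue equations with $x_k$ and summing over $k$ gives $\ell\av{r\rho}_B=\mu\av{rG}_B=N$. Since $\rho\ge r$ on $[0,1]$, the first inequality in iii) follows. Both $j_1(a_1r)/G(r)$ and $i_1(a_2r)/G(r)$ increase on $(0,1)$. Hence $\rho/G$ increases and $\rho\le G$, while $G/r$ decreases. Chebyshev's inequality for the measure $rG\,dx$ gives
\[
\frac{\av{\rho^2}_B}{\av{r\rho}_B}\le\frac{\av{\rho G}_B}{\av{r\rho}_B}\le\frac{\av{G^2}_B}{\av{rG}_B},
\]
which is the second inequality. The final equality is Lommel's integral $\int_0^1G^2r^{N-1}dr=m/(2\mu)$.
\end{proof}

Let $\phi(z)=2\,\mathbb P(\theta_1\le z)-1$. This function is odd, and on $(-1,1)$
\[
\phi'(z)=\frac{2(N-1)\omega_{N-1}}{N\omega_N}(1-z^2)^{(N-3)/2},
\]
where $\omega_n$ is the volume of the unit ball of $\mathbb R^n$. The number $z_N$ is chosen so that
\begin{equation}\label{half}
\mathbb E\big(|\theta_1|\mathbf 1_{\{|\theta_1|<z_N\}}\big)=\tfrac12\,\mathbb E|\theta_1|.
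\end{equation}
Suppose that $|\Omega|=|B|$ and $0<t<1$. Averaging $\A(\Omega)\le2|\Omega\setminus(B+t\theta)|/|B|$ over $\theta$, we obtain
\begin{equation}\label{average}
\A(\Omega)\le1+\av{\phi(z_t)}_\Omega,\qquad z_t(r)=\frac{r^2+t^2-1}{2rt}.
\end{equation}

\begin{lem}\label{sphere}
Let $N\ge4$, $Z=z_N^2$, $L=2\log2$, and $\varphi(\zeta)=\phi(z_N\zeta)/P_N$.
\begin{enumerate}[i)]
\item $L/N\le Z\le L/(N-0.31)$, $Z\le1/2.7$, and $1/P_N\le1.382$.
\item The function $\varphi$ is concave on $[0,\infty)$, and $\varphi(1)=1$. The difference $\varphi(\zeta)-\zeta-0.07\zeta(1-\zeta^2)$ is non-negative on $[0,1]$ and non-positive on $[1,3/2]$.
\end{enumerate}
\end{lem}

\begin{proof}
The bounds on $Z$ follow from $u-u^2/2\le1-e^{-u}\le u/(1+u/2)$ with $u=L/(N-1)$, and from $z_4^2=0.37003\ldots$. The substitution $u=(1-z^2)^{(N-1)/2}$ shows that $P_N$ is the mass of $(1/2,1)$ for the probability density on $(0,1)$ proportional to $(1-u^{2/(N-1)})^{-1/2}$. The quotient of the densities for $N+1$ and $N$ increases with $u$, so $P_N$ increases with $N$. Direct integration gives $P_4=0.72367\ldots$ and $P_5=0.7325\ldots$.

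Concavity is clear. For $0\le s\le9/4$ put
\[
g(s)=\frac{\varphi(\sqrt s)}{\sqrt s}=\varphi'(0)\int_0^1(1-Zsu^2)^{(N-3)/2}du.
\]
We must show that $(g(s)-1)/(1-s)\ge0.07$. If $N=4$, then $g$ is concave, so this quotient is at least
\[
g(0)-1\ge\Big(1-\frac Z6-\frac{Z^2}{40}-\frac{Z^3}{112}\Big)^{-1}-1>0.07.
\]
If $N\ge5$, then $g$ is convex, so the quotient is at least $\frac45(1-g(\frac94))\ge\frac45(1-\frac2{3P_5})>0.07$.
\end{proof}

\section{The quantitative inequality with the optimal constant}\label{proof}

\begin{thm}\label{main}
Let $N\ge2$ and $\tau>0$, and let $\eta_N$ be given by \eqref{eta}. Every bounded Lipschitz domain $\Omega\subset\mathbb R^N$ satisfies
\begin{equation}\label{ineq}
\lambda_2(\Omega^*)\ge\big(1+\eta_N\A(\Omega)^2\big)\lambda_2(\Omega).
\end{equation}
If $N=2$, then moreover
\begin{equation}\label{ineq2}
\lambda_2(\Omega)\le\lambda_2(\Omega^*)\big(1-\eta_2\A(\Omega)^2\big).
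\end{equation}
\end{thm}

Note that \eqref{ineq2} implies \eqref{ineq} for $N=2$. By \eqref{scaling} we may assume that $|\Omega|=|B|$. We write $\alpha=\A(\Omega)$, and by Chasman's inequality we may assume that $\alpha>0$. We define $\delta>0$ by
\[
1+\delta=(1-\eta_2\alpha^2)^{-1}\quad\text{if }N=2,\qquad\delta=\eta_N\alpha^2\quad\text{if }N\ge3,
\]
and we suppose, for a contradiction, that
\begin{equation}\label{contra}
\lambda_2(B)<(1+\delta)\lambda_2(\Omega).
\end{equation}

\subsection{The trial functions}
The first step turns \eqref{contra} into an upper bound for a weighted measure of $\Omega\triangle B$.

\begin{lem}\label{trial}
Let $b=0$, or let $N\le3$ and $0<b\le1/5$. After a translation of $\Omega$, there is a non-decreasing function
\begin{equation}\label{W}
W(r)=\Big(r-\frac1r\Big)\Big(\xi(r)Kr+(1-\xi(r))\frac{1+\delta}r\Big),\qquad b\min\Big\{1,\frac1r\Big\}\le\xi(r)\le1,
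\end{equation}
such that
\begin{equation}\label{upper}
[W]<\frac{Nm}{2(N-1)}\,\delta+\frac{3N}{10(N-1)}(1+\delta)b^3.
\end{equation}
\end{lem}

\begin{proof}
If $\rho'(1)\ge b$, let $f=\rho$. Otherwise, by continuity, there is $r_0\in(0,1)$ at which the tangent line to $\rho$ is proportional to $1+b(r-1)$. In this case let $f=1+b(r-1)$ for $r\ge r_0$ and $f=\kappa\rho$ for $r\le r_0$, where $\kappa\le1$ is chosen so that $f\in C^1$. In both cases $f$ is increasing and concave, it is linear for $r\ge1$, and $f(1)=1$. Also $f\le\rho$ on $[0,1]$, and $b_1:=f'(1)=\max\{b,\rho'(1)\}$ satisfies $3(N-1)(1-b_1)\le\tau b_1$.

Set
\[
J=n_f-(N-1)\frac{f^2}{r^2},\qquad J_1=b_1^2+\frac{3(N-1)(1-b_1)^2}{\tau}.
\]
Clearly $J\le J_1$ for $r>1$. For $r<1$, put $w=f'(r)-b_1\ge0$. Then $f-rf'\ge\max\{0,1-b_1-w\}$, and therefore
\[
\big((f/r)'\big)^2\ge(1-b_1)^2-2(1-b_1)w,\qquad f'^2\ge b_1^2+2b_1w.
\]
It follows that $J\ge J_1$ for $r<1$. Hence $[J]\le0$.

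Place the origin at a minimum point of $x_0\mapsto\int_\Omega\int_0^{|x-x_0|}f(s)\,ds\,dx$. Then the functions $f(r)x_k/r$ have zero mean on $\Omega$. From \eqref{ray} and \eqref{contra} we get $\ell\av{f^2}_\Omega<(1+\delta)\av{n_f}_\Omega$, that is,
\[
\ell[f^2]-(1+\delta)[n_f]<\delta\ell\av{f^2}_B+(1+\delta)\mathcal C,\qquad\mathcal C:=\av{n_f-\ell f^2}_B.
\]
Define $W=K(f^2-1)+(1+\delta)(1-f^2/r^2)$, which is non-decreasing. Using $[J]\le0\le[f^2]$ and Lemma \ref{ball}, we obtain
\[
(N-1)[W]<\frac{Nm}2\,\delta+(1+\delta)\mathcal C.
\]
Writing $f^2-1=\xi(r)(r^2-1)$ gives the form \eqref{W}. We have $\xi\le1$ because $f$ lies between $1$ and $r$. The lower bound on $\xi$ follows from $|f-1|\ge b|r-1|$.

It remains to prove that $\mathcal C\le\frac3{10}Nb^3$. If $f=\rho$, then $\mathcal C=0$. Otherwise put $u=f-\kappa\rho$ on $[0,1]$. This function is convex and vanishes on $[0,r_0]$, and $\int_0^1u''\le b$. Let $Q$ be the bilinear form associated with $f\mapsto\av{n_f-\ell f^2}_B$. Since $\rho$ is an eigenfunction profile, $\mathcal C=Q(f,u)$. On the support of $u$ we have $f''=0$ and $(f/r)'\le0\le(u/r)'$, so the bending part of $Q(f,u)$ is non-positive. Using $\ell\ge\mu$ and $u(r)=\int_0^1(r-s)_+u''(s)\,ds$, we find $\mathcal C\le N\int_0^1u''(s)\Theta(s)\,ds$, where
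\[
\Theta(s)=\int_s^1\Big(b+\Big(\frac{N-1}{r^2}-\mu\Big)\big(1-b(1-r)\big)(r-s)\Big)r^{N-1}dr.
\]
With $d=1-s$, integration gives $\Theta\le bd-d^2q(d)-bd^2q_1(d)$, where
\begin{align*}
N=2:&\quad q=\frac m2-\frac{(\mu+1)d}6-\frac{d^2}3,&&q_1=\frac12-\frac{(\mu-1)d}6+\frac{(\mu+4)d^2}{12}\ge\frac25,\\
N=3:&\quad q=\frac m2-\frac{\mu d}3+\frac{\mu d^2}{12},&&q_1=1-\frac{\mu d}6\Big(1-d+\frac{3d^2}{10}\Big)\ge\frac34.
\end{align*}
For $N=2$ we have used $\int_0^d\frac{d-w}{1-w}dw\le\frac{d^2}2+\frac{d^3}6+\frac{d^4}3$. If $d\le1/5$, then $q\ge5/6$, and so $\Theta\le bd-\frac56d^2\le\frac3{10}b^2$. On $[1/5,1]$ the function $dq(d)$ is concave. Its values at the endpoints are at least $0.2$ and $0.129$ for $N=2$, and at least $0.178$ and $0.083$ for $N=3$. Hence it exceeds $\frac15(1-\frac25d)$ and $\frac15(1-\frac34d)$ respectively, and $\Theta\le0$ there. Thus $\Theta\le\frac3{10}b^2$ on $[0,1]$, as required.
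\end{proof}

In the rest of the section we bound $[W]$ from below in terms of $\alpha$.

\subsection{Dimensions two and three}

\begin{proof}[Proof of Theorem \ref{main} for $N=2,3$]
We first treat the case $N=2$, $\alpha\ge1$, where linear trial functions suffice. Put the origin at the centroid and let $I=2\av{r^2}_\Omega$. Then $\lambda_2(\Omega)\le4\tau/I$. Since $\lambda_2(B)\ge\mu\tau$, $4/\mu<1.18$ and $\eta_2<0.21$, it is enough to show that
\begin{equation}\label{inertia}
I(1-0.21\alpha^2)\ge1.18.
\end{equation}
The sets $\Omega\setminus B$ and $B\setminus\Omega$ have area at least $\pi\alpha/2$, so $I=1+2\av{|r^2-1|}_{\Omega\triangle B}\ge1+\alpha^2/2$. Next, the sum of two independent uniform points of $\Omega$ and $B$ has density at most $(1-\alpha/2)/\pi$. Its second moment $(I+1)/2$ is therefore at least $1/(2-\alpha)$, so $I\ge\alpha/(2-\alpha)$. The first bound gives \eqref{inertia} for $1\le\alpha\le4/3$, and the second gives it for $4/3\le\alpha<2$. In each case, by concavity, one only has to check the endpoints.

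Now let $N=3$, or let $N=2$ and $\alpha\le1$. Set $t=\alpha/N$ and $b=\min\{t,1/5\}$, and take $W$ from Lemma \ref{trial}. Then \eqref{upper} reads
\begin{equation}\label{upper23}
[W]<(1+\delta)(2t^2+0.6b^3)\quad(N=2),\qquad[W]<3t^2+0.45(1+\delta)b^3\quad(N=3).
\end{equation}

Let $p(r)=((r+t)^2-1)/(4rt)$ on $[1-t,1+t]$, extended by $0$ on the left and by $1$ on the right. For $N=3$, inequality \eqref{average} says that $\alpha/2\le\av p_\Omega$. This holds also for $N=2$. Indeed, view the plane as a subset of $\mathbb R^3$, and note that a unit ball of $\mathbb R^3$ meets it in a subset of a unit disk. We have $\av p_B=t/2+t^2/6$ for $N=2$, and $\av p_B=3t/4-t^3/16$ for $N=3$. So the function $w=4t(p-p(1))$ satisfies
\begin{equation}\label{lower23}
[w]\ge2t^2(1-t/3)\quad(N=2),\qquad[w]\ge3t^2\quad(N=3).
\end{equation}
On $[1-t,1+t]$ we have $w=(r-1/r)\big(1-t^2/(1+r)\big)$.

Put
\[
k=\frac K{1+\delta}\in[1,4],\qquad\varsigma=\frac1{1+t},\qquad H=bk+\varsigma-b\varsigma^2.
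\]
By \eqref{W}, the quantity $\xi kr+(1-\xi)/r$ is at least $H$ on $[1,1+t]$. For $r\le1$ it is at least $\min\{kr,\ bkr+(1-b)/r\}$, and $bkr+(1-b)/r\ge bk+1-b\ge H$ because $bk\le1-b$. It follows that
\[
|W|\ge(1+\delta)M|w|,\qquad M=\min\Big\{k\,\frac{2-t}{2+t},\ \frac{H}{1-t^2/(2+t)}\Big\},
\]
on $[1-t,1+t]$, and hence everywhere, since $W$ is monotone. In view of \eqref{sign}, \eqref{upper23} and \eqref{lower23}, we reach a contradiction once we show that
\begin{equation}\label{goal23}
M\ge\frac{1+0.3b^3/t^2}{1-t/3}\quad(N=2),\qquad M\ge\frac1{1+\delta}+\frac{0.15b^3}{t^2}\quad(N=3).
\end{equation}
Note that $b^3/t^2\le1/5$.

Let $N=2$, so that $t\le1/2$ and $k=\mu(1-4\eta_2t^2)\ge2.68$. The first entry of $M$ is at least $1.6$, and the right-hand side of \eqref{goal23} is less than $1.3$. We turn to the second entry. If $t\le1/5$, then $k\ge3.2$ and
\[
H=kt+(1+t)^{-2}\ge1+1.2t\ge\frac{1+0.3t}{1-t/3}.
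\]
If $t\ge1/5$, then $1-t^2/(2+t)\le1.09(1-t/3)$, so it suffices to have $H\ge1.09(1+0.0024/t^2)$. Both sides decrease with $t$. On $[1/5,2/5]$ we have $H\ge1.19>1.09\cdot1.06$, and on $[2/5,1/2]$ we have $H\ge1.11>1.09\cdot1.015$.

Let $N=3$, so that $t\le2/3$, $K>2.166$ and $1.7t^2\le\delta\le0.77$. The first entry of $M$ is large enough, since $K/2>1+0.03\cdot1.77$. For the second it suffices to have
\[
(1+\delta)\big(\varsigma-b\varsigma^2-0.15b^3/t^2\big)+bK\ge1.
\]
If $t\le1/5$, the left-hand side is at least $1-2.15t+Kt$. If $t\ge1/5$, then $3/5\le\varsigma\le5/6$, and it is at least $0.78(1+1.7t^2)\varsigma+0.43\ge0.78\cdot0.85+0.43>1$. This proves \eqref{goal23}.
\end{proof}

\subsection{Dimensions four and higher}
Let $N\ge4$, and keep the notation of Lemma \ref{sphere}. Set
\[
y=\frac{\alpha}{2NP_N},\qquad Y=Ny,\qquad T=\frac y{z_N},\qquad r_*=(1+T^2)^{-1/2},
\]
and use the radial variables
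\[
s=\log\frac r{r_*},\qquad\zeta=\frac{\sinh s}y.
\]
For $t=Tr_*$ we have $z_t=z_N\zeta$. The unit sphere corresponds to $\zeta_0=T^2r_*/(2y)$. Since $\alpha\le2$, Lemma \ref{sphere} gives
\begin{equation}\label{ranges}
Y\le1.382,\qquad y\le0.346,\qquad T^2\ge2.7y^2,\qquad NT^2\le\frac{Y^2}L\le1.38,\qquad\zeta_0\le\frac12.
\end{equation}
For $0\le\varepsilon\le0.07$, define
\[
\Psi(\zeta)=\begin{cases}\zeta,&-1.39\le\zeta\le-1,\\ \zeta+\varepsilon(1-\zeta^2),&-1\le\zeta\le1,\\ \zeta-0.14\zeta(\zeta-1),&1\le\zeta\le3/2,\end{cases}
\]
and extend $\Psi$ continuously by constants. It is non-decreasing, and $|\Psi|\ge|\varphi|$ for $|\zeta|\ge1$ by Lemma \ref{sphere}. The next lemma is the geometric part of the proof.

\begin{lem}\label{geom}
Suppose that $\varepsilon=0$ or $NT^2\le1$. Then, for any position of the origin,
\[
[\Psi]\ge YS,\qquad\text{where }S=1+\frac{T^2}3-\frac{50}7\varepsilon^2.
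\]
\end{lem}

\begin{proof}
Let $B_*=r_*B$, $\sigma=\varphi'(0)/((N-1)Z)$ and $R(u)=(1+T^2u^2)^{-1/2}$. The sphere $\partial(B+t\theta)$ passes through an equator of $B_*$. Hence $B_*\cap(B+t\theta)$ consists of half of $B_*$ and a cap of $B+t\theta$, and
\[
1+\av{\phi(z_t)}_{B_*}=\frac{2\omega_{N-1}}{\omega_N}\int_0^t(1-v^2)^{\frac{N-1}2}dv=P_NY\sigma\int_0^1R^{N+2}du.
\]
Since $\alpha=2P_NY$, inequality \eqref{average} becomes
\begin{equation}\label{decomp}
2Y\le Y\sigma\int_0^1R^{N+2}du+\av\zeta_{B\setminus B_*}+[\Psi]+\mathcal R,
\end{equation}
where
\[
\mathcal R=\varepsilon\av{1-\zeta^2}_{B\setminus B_*}+\av{\varphi-\Psi}_\Omega-\av{\varphi-\Psi}_{B_*}.
\]

Put $X=\int_0^1u(1-u)R^{N+4}du$. An integration by parts gives $\int_0^1R^{N+2}du=1-(N+2)T^2X$. Under the substitution $r=R(u)$ we have $\sinh s=\frac12rr_*T^2(1-u^2)$. Using $r_*\le r$ and then Chebyshev's inequality, we get
\[
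\av\zeta_{B\setminus B_*}\le\frac{YT^2}{2Z}\int_0^1u(1-u^2)R^{N+4}du\le\frac{3YT^2X}{4Z}.
\]
Jensen's inequality and \eqref{ranges} give $X\ge\frac16e^{-3(N+4)T^2/20}\ge0.11$. Since $\varphi'(0)\ge1$,
\[
(N+2)\sigma-\frac3{4Z}\ge\frac{N+11}{4(N-1)Z}\ge\frac{(N+11)(N-0.31)}{4L(N-1)}\ge3.3.
\]
So the first two terms on the right of \eqref{decomp} add up to at most $Y(\sigma-T^2/3)$.

To bound $\mathcal R$, set $h=\varphi-\zeta$ and $\chi=1-\zeta^2$ for $0\le\zeta\le1$. We have $2\int_0^1h\,d\zeta=1-2\int_0^1\zeta\varphi'\,d\zeta=1-\sigma$. The radial part of $dx/|B|$ is $Yr_*^Ne^{Ns}d\zeta/\cosh s$, and the region $|\zeta|\ge1$ makes a non-positive contribution to $\mathcal R$. Therefore
\begin{align*}
\mathcal R&\le\varepsilon(1-r_*^N)+Yr_*^N\int_0^1\Big((h-\varepsilon\chi)_+e^{Ns}+(h+\varepsilon\chi)e^{-Ns}\Big)\frac{d\zeta}{\cosh s}\\
&=\varepsilon(1-r_*^N)+Yr_*^N\int_0^1\Big(2h\cosh Ns-2\varepsilon\chi\sinh Ns+(\varepsilon\chi-h)_+e^{Ns}\Big)\frac{d\zeta}{\cosh s}.
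\end{align*}
In this integral $Ns\le Y\zeta\le\sinh Ns/\cosh s$. Also $r_*^Ne^{Y^2/4}\le1$, because $Y^2=NZ\cdot NT^2\le1.51NT^2$ and $\log(1+T^2)\ge0.8T^2$. We estimate the three terms in turn.

As $h/\zeta$ decreases, Chebyshev's inequality and the power series of $\cosh$ give
\[
\int_0^12h\cosh Y\zeta\,d\zeta\le(1-\sigma)\int_0^12\zeta\cosh Y\zeta\,d\zeta\le(1-\sigma)e^{Y^2/4}.
\]
The second term contributes at most $-\varepsilon r_*^NY^2/2$. This absorbs $\varepsilon(1-r_*^N)$, since for $NT^2\le1$ we have $r_*^{-N}-1\le0.65NT^2\le Y^2/2$. Finally, $h\ge0.07\zeta\chi$ by Lemma \ref{sphere}, and $\chi e^{Y\zeta}\le e^{Y\zeta-\zeta^2}\le e^{Y^2/4}$. So the third term contributes at most $Y\int_0^1(\varepsilon-0.07\zeta)_+d\zeta=\frac{50}7Y\varepsilon^2$. Hence $\mathcal R\le Y(1-\sigma+\frac{50}7\varepsilon^2)$, and the claim follows from \eqref{decomp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $N\ge4$]
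By Lemma \ref{ball} and the value of $\mu$ for $N=4$,
\begin{equation}\label{delta}
\delta=\frac{4y^2}{K-1}\ge5.2y^2,\qquad N(K-1)\le3.75,\qquad K\ge\frac{N+1}{N-1}\ge e^{2/N}.
\end{equation}
Lemma \ref{trial} with $b=0$ gives $[W]<2yY$ and
\[
|W|\ge\min\{W_1,W_2\},\qquad W_1=(1+\delta)|1-r^{-2}|,\qquad W_2=K|r^2-1|.
\]
We will show that $[W]\ge2yY$.

Let $d=2y|\zeta-\zeta_0|=|r-1|(1/r_*+r_*/r)$. Then
\begin{equation}\label{ratios}
\frac{W_1}d=(1+\delta)(1+E)e^{-s},\qquad\frac{W_2}d=\frac{K(r+1)}{1/r_*+r_*/r}\ge K\min\{r,r_*\},
\end{equation}
where $E=T^2/(1+e^s\sqrt{1+T^2})$. By \eqref{ranges}, $E\ge0.9y^2$ for $\zeta\le3/2$. We compare \eqref{ratios} with the difference quotient $D=(\Psi(\zeta)-\Psi(\zeta_0))/(\zeta-\zeta_0)$, which satisfies
\begin{equation}\label{D}
\begin{aligned}
D&\le1-\varepsilon(\zeta+\zeta_0)-0.046(\zeta-1)_+^2&&\text{for }0\le\zeta\le3/2,\\
D&\le1-0.14(\zeta-1)&&\text{for }1\le\zeta\le3/2,\\
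D&\le1+\varepsilon\min\{|\zeta|,1\}&&\text{for }-1.39\le\zeta\le0.
\end{aligned}
\end{equation}
Outside $[-1.39,3/2]$ the function $dD=2y|\Psi-\Psi(\zeta_0)|$ is constant on each side, while $W_1$ and $W_2$ increase away from $r=1$. So it is enough to make the comparison on this interval. There we have $\min\{r,r_*\}\ge e^{-1.39y-T^2/2}$.

\smallskip
\emph{Case 1: $\delta\ge y+y^2$.} Take $\varepsilon=0$. By \eqref{D},
\[
s+\log D\le w:=\max\{y,\ 1.5y-0.07\}.
\]
Since $w\le y+y^2$ and $w\le1.3y$, we have $e^w\le(1+w)(1+w^2/2)\le(1+\delta)(1+E)$. Hence $W_1\ge dD$.

As for $W_2$, we have $K\min\{r,r_*\}\ge1$ when $r\ge e^{-2/N}$, so $W_2\ge dD$ there. If $Y\le1$, then $1.39y+T^2/2\le2/N$, and $W_2\ge dD$ everywhere. Lemma \ref{geom} and \eqref{sign} then give $[W]\ge2yY$. If $Y>1$, we use $1.39y\le2/N$ to get $W_2\ge(1-T^2/2)dD$. On the ball $\{r<e^{-2/N}\}$, whose volume is $e^{-2}|B|$, we have $dD\le4y$. Therefore
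\[
[W]\ge2y\big([\Psi]-e^{-2}T^2\big)\ge2y\big(Y+YT^2/3-e^{-2}T^2\big)\ge2yY.
\]

\smallskip
\emph{Case 2: $\delta<y+y^2$.} Take $\varepsilon=\min\{y,0.07\}$. By \eqref{delta} we have $y<0.24$ and $Y<N(K-1)(1+y)/4<1.17$. Thus $NT^2\le1$, and Lemma \ref{geom} applies. It now suffices to prove that $SW_1\ge dD$ and $SW_2\ge dD$. We will use
\[
\zeta_0\ge1.25y,\qquad S\ge(1+0.9y^2)e^{-7.3\varepsilon^2},\qquad(1+5.2y^2)(1+0.9y^2)^2\ge e^{6.3y^2}.
\]
The last inequality follows from its value at $y=0.24$, since the logarithm of its left-hand side is concave in $y^2$.

For $0\le\zeta\le3/2$ we have $s\le y\zeta$. By \eqref{ratios} and \eqref{D}, the inequality $SW_1\ge dD$ follows from
\[
6.3y^2-7.3\varepsilon^2-y\zeta+\varepsilon(\zeta+1.25y)+0.046(\zeta-1)_+^2\ge0.
\]
This is clear if $\varepsilon=y$. If $\varepsilon=0.07\le y$, the left-hand side is non-increasing for $\zeta\le1$. For $\zeta=1+v\ge1$, its minimum over $y$ is at least $0.0011-0.0025v+0.0063v^2$, which is positive.

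For $\zeta\le0$ we have $e^{-s}\ge1+y|\zeta|\ge D$ and $E\ge1.3y^2$. Hence $SW_1\ge dD$ again, because
\[
S(1+\delta)(1+E)\ge(1-6.25\varepsilon^2)(1+6.5\varepsilon^2)\ge1.
\]

Finally, $SW_2\ge dD$ holds provided that $\log K\ge1.39y+T^2/2+\varepsilon+7.3\varepsilon^2$. By \eqref{delta},
\[
K>\frac{1+5y}{1+y},\qquad T^2\le\frac{N(K-1)\delta}{4L}\le0.68(y+y^2).
\]
So we need only
\[
\log\frac{1+5y}{1+y}\ge1.73y+0.34y^2+\varepsilon+7.3\varepsilon^2.
\]
The difference of the two sides is concave on each of the intervals $[0,0.07]$ and $[0.07,0.24]$. It vanishes at $0$, exceeds $0.003$ at $0.07$, and exceeds $0.03$ at $0.24$.

In both cases $[W]\ge2yY$. This contradiction completes the proof.
\end{proof}

\begin{rmk}\label{compare}
Let $|\Omega|=|B|$ and $\beta=1-\rho'(1)$. In our notation, the constant obtained in \cite{bcp} is
\[
\eta_{N,\tau,|\Omega|}=\frac{Nc_N\big((3+\tau)\beta^2+2\tau\beta(1-\beta)\big)}{\tau\ell\av{\rho^2}_B},\qquad c_N=\frac{2^{-1-1/N}(N-1)}{8N^2}.
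\]
By Lemma \ref{ball} it is at most $c_N\beta(3-2\beta)\le\frac98c_N$, and $\beta\le\tau/3$. Inequality \eqref{ineq} implies \eqref{bcp} with the constant $\eta_N/(1+\eta_N\A(\Omega)^2)$, which is larger for all values of the parameters. In the plane, \eqref{ineq2} gains a factor of more than $16$.
\end{rmk}

\begin{rmk}
Dividing \eqref{ineq} and \eqref{ineq2} by $\tau$ and letting $\tau\to\infty$ gives the same inequalities for the first positive Neumann eigenvalue of the Laplacian. We do not claim that $\eta_N$ is optimal for that problem, since the construction below relies on the bending stiffness.
\end{rmk}

\section{Sharpness of the constant}\label{sharpness}

\begin{thm}\label{sharp}
Let $N\ge2$, $\tau>0$ and $\eta>\eta_N$. There exist smooth bounded domains $\Omega\subset\mathbb R^N$, with arbitrarily small asymmetry, such that
\[
\lambda_2(\Omega^*)<\big(1+\eta\A(\Omega)^2\big)\lambda_2(\Omega).
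\]
In particular, the constants in \eqref{ineq} and \eqref{ineq2} cannot be increased.
\end{thm}

We first study a membrane of variable density, and then approximate it by plates. For $0<\vartheta<1$ and small $\epsilon>0$, define on $B_\epsilon=\{r^N<1+\epsilon\}$
\[
\varrho=\begin{cases}1,&r^N<1-\epsilon,\\1-\vartheta,&1-\epsilon\le r^N<1,\\\vartheta,&1\le r^N<1+\epsilon,\end{cases}
\]
and set $\varrho=0$ elsewhere. Then $\int\varrho\,dx=|B|$. Put
\[
\mu(\varrho)=\min_{\substack{0\ne u\in H^1(B_\epsilon)\\\int\varrho u\,dx=0}}\frac{\int\varrho|Du|^2dx}{\int\varrho u^2dx},\qquad\A(\varrho)=\min_{v\in\mathbb R^N}\frac1{|B|}\int|\varrho-\mathbf 1_{B+v}|\,dx.
\]

\begin{lem}\label{expansion}
For fixed $\vartheta$, as $\epsilon\to0$,
\[
\frac{\mu}{\mu(\varrho)}=1+\frac{4(N-1)\vartheta}{N^2m}\,\epsilon^2+o(\epsilon^2).
\]
\end{lem}

\begin{proof}
Linear trial functions give $\mu(\varrho)\le N+2$. We separate variables. The eigenvalue $\nu=\mu(\varrho)$ belongs to an angular degree $l\in\{0,1\}$, and its radial factor satisfies
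\begin{equation}\label{flux}
\varrho(r)r^{N-1}f'(r)=\int_r^{(1+\epsilon)^{1/N}}\Big(\nu-\frac{l(N-1)}{s^2}\Big)f(s)\varrho(s)s^{N-1}ds.
\end{equation}
If $l=0$, then \eqref{flux} gives $|f'|\le C\epsilon\nu|f|$ at $r^N=1-\epsilon$. But in the inner ball $f$ is a regular radial solution of $\Delta f+\nu f=0$, so $f'$ is a multiple of $j_1(\sqrt\nu r)$ and $|f'|\ge c\nu|f|$ at the same point. Here $C$ and $c>0$ do not depend on $\epsilon$. Thus $l=1$ for small $\epsilon$.

Normalize $f(1)=1$, and extend $G$ by $1$ for $r>1$. On the shell $|r^N-1|<\epsilon$, equation \eqref{flux} gives $f'=O(\epsilon)$ and $f=1+O(\epsilon^2)$, and the same bounds hold for $G$. In the inner ball $f$ is a multiple of $j_1(\sqrt\nu r)$. Hence $\nu\to\mu$ and $f\to G$ uniformly. Now test the equation of $f$ with $G$, test the equation of $G$ on $B$ with $f$, and subtract:
\begin{align*}
(\nu-\mu)\int\varrho fG\,dx&=\int(\varrho-\mathbf 1_B)\Big(f'G'+\Big(\frac{N-1}{r^2}-\mu\Big)fG\Big)dx\\
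&=-\frac{2(N-1)}N\,\vartheta\epsilon^2|B|+O(\epsilon^3).
\end{align*}
The claim follows because $\mu\av{G^2}_B=Nm/2$.
\end{proof}

\begin{lem}\label{asym}
If $N=2$ and $\vartheta=1/2$, then $\A(\varrho)\ge\epsilon$. If $N\ge3$, then $\A(\varrho)\ge2\vartheta P_N\epsilon+O(\epsilon^2)$.
\end{lem}

\begin{proof}
In the first case, $\varrho$ is the mean of the characteristic functions of two disks, one of which has area $(1-\epsilon)|B|$. Hence $\int_{B+v}\varrho\,dx\le(1-\epsilon/2)|B|$ for all $v$.

Let $N\ge3$. Since $\int|\varrho-\mathbf 1_B|\,dx=2\vartheta\epsilon|B|$, a minimizing $v$ is $O(\epsilon)$. The boundary of $B+v$ is then given by $r^N=1+Nv\cdot\theta+O(\epsilon^2)$. Put $w=N|v|/\epsilon$ and integrate along rays:
\begin{align*}
\frac{\A(\varrho)}\epsilon&=\mathbb E\Big(w|\theta_1|+2\vartheta(1-w|\theta_1|)_+\Big)+O(\epsilon)\\
&\ge\vartheta\,\mathbb E\Big(w|\theta_1|+2(1-w|\theta_1|)\mathbf 1_{\{|\theta_1|<z_N\}}\Big)+O(\epsilon).
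\end{align*}
By \eqref{half}, the last expectation equals $2P_N$.
\end{proof}

The next lemma shows that a finely perforated plate is at least as stiff as the weighted membrane. Its proof adapts the extension method of Cioranescu and Saint Jean Paulin \cite{csjp} to $H^2$.

\begin{lem}\label{holes}
There are smooth domains $\Omega_j\subset B_\epsilon$ such that $|\Omega_j|\to|B|$, $\A(\Omega_j)\to\A(\varrho)$, and
\[
\liminf_{j\to\infty}\lambda_2(\tau,\Omega_j)\ge\tau\mu(\varrho)\qquad\text{for every }\tau>0.
\]
\end{lem}

\begin{proof}
Fix two smooth closed convex sets in the interior of the unit cube, with volumes $\vartheta$ and $1-\vartheta$. Consider the cubes of a lattice of mesh $1/j$ that are contained in $B_\epsilon$. From each cube at whose center $\varrho<1$, remove a rescaled copy of the set of volume $1-\varrho$. Let $\Omega_j$ be what remains of $B_\epsilon$. It is a smooth domain, and $\mathbf 1_{\Omega_j}\to\varrho$ weakly-$*$ in $L^\infty$. The functions $v\mapsto|\Omega_j\triangle(B+v)|$ are equicontinuous, so the first two claims follow.

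Let $u_j$ be an eigenfunction for $\lambda_2(\tau,\Omega_j)$, normalized in $L^2(\Omega_j)$. Linear trial functions show that these eigenvalues are bounded. Hence the norms $\|u_j\|_{H^2(\Omega_j)}$ are bounded.

On each of the two perforated unit cubes fix a bounded $H^2$ extension operator $\mathcal E$, and let $\Pi$ be the $L^2$ projection onto affine functions. In every perforated cell, after rescaling, extend $u_j$ by $\mathcal E(u_j-\Pi u_j)+\Pi u_j$. By the Poincar\'e inequality, the extension $\tilde u_j$ satisfies on each cell
\[
\|D^2\tilde u_j\|_2\le C\|D^2u_j\|_2,\qquad\|\tilde u_j\|_2\le C\big(\|u_j\|_2+j^{-2}\|D^2u_j\|_2\big).
\]
So $\tilde u_j$ is bounded in $H^2(B_\epsilon)$. Take a subsequence which realizes the lower limit and converges strongly in $H^1(B_\epsilon)$, with limit $u$. Then $\int\varrho u\,dx=0$ and $\int\varrho u^2dx=1$, and
\[
\lambda_2(\tau,\Omega_j)\ge\tau\int_{\Omega_j}|Du_j|^2dx\longrightarrow\tau\int\varrho|Du|^2dx\ge\tau\mu(\varrho).\qedhere
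\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Take $\vartheta=1/2$ if $N=2$, and $\eta_N/\eta<\vartheta<1$ if $N\ge3$. By Lemmas \ref{expansion} and \ref{asym},
\[
\mu<\big(1+\eta\A(\varrho)^2\big)\mu(\varrho)
\]
for all small $\epsilon$, and $\A(\varrho)\le2\epsilon$. Fix such an $\epsilon$. By Lemma \ref{ball} there is a large $\tau'$ with $\lambda_2(\tau',B)<(1+\eta\A(\varrho)^2)\tau'\mu(\varrho)$. Since $\lambda_2(\tau',\Omega_j^*)\to\lambda_2(\tau',B)$, Lemma \ref{holes} gives
\[
\lambda_2(\tau',\Omega_j^*)<\big(1+\eta\A(\Omega_j)^2\big)\lambda_2(\tau',\Omega_j)
\]
for large $j$. By \eqref{scaling}, the domain $\Omega=\sqrt{\tau'/\tau}\,\Omega_j$ has the required property for the tension $\tau$.
\end{proof}

\begin{rmk}
Two questions remain open. First, for $N\ge3$, Theorems \ref{main} and \ref{sharp} show that the best constant in the form \eqref{bcp} tends to $\eta_N$ when the inequality is restricted to domains of smaller and smaller asymmetry. Without this restriction we only know that it lies between $\eta_N/(1+4\eta_N)$ and $\eta_N$. Second, our near-optimal domains have $\tau|\Omega|^{2/N}\to\infty$. We have not determined the best constant when the volume is prescribed as well as the tension.
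\end{rmk}

\end{document}
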